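# A short proof of the bijection between Fully Packed Loops with three sets of arches and Plane Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco, Zinn-Justin and Zuber proved that FPL configurations with three sets of $a$, $b$ and $c$ nested arches are in bijection with plane partitions in an $a\times b\times c$ box. We give a short, self-contained proof. It rests on one identity: the height of a face plus its depth among the loops does not depend on the configuration. The plane partition is then read along the diagonals of the grid.

## 1. Introduction

Take an $n\times n$ grid of vertices with its $4n$ external edges. A Fully Packed Loop configuration (FPL) is a choice of occupied edges, two at each vertex, such that the external edges are alternately occupied and empty. Its open paths pair the occupied external edges, and this pairing is its *link pattern*. FPL are one of the many forms of alternating sign matrices [1]. Counted by link pattern, they give the ground state of the $O(1)$ loop model [2, 3].

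Zuber [4] conjectured that for a pattern made of three sets of nested arches the count is MacMahon's number
$$\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{i+j+k-1}{i+j+k-2}.$$
Di Francesco, Zinn-Justin and Zuber [5] proved this bijectively, building on work of de Gier [6]. In each of three geometric cases, they find the edges common to all configurations, recognize the remaining graph as a piece of honeycomb, and construct one configuration with the right pattern. They conclude by the ergodicity of local moves on lozenge tilings. Later work on other patterns [7, 8] uses Wieland's gyration [9] to choose a convenient position, but still goes through fixed edges and tilings. The count also follows, without a bijection, from [3] and [10].

The proof below uses no fixed edges, tilings, reference configuration or ergodicity, and it has a single geometric case. Three of its ingredients are known: gyration [9], the height function of an FPL [1], and the slicing of a plane partition into interlacing diagonals [11]. We prove what we need about each. The identity of Lemma 2 does the rest.

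Let $n=a+b+c$. An FPL has *type* $(A,B,C)$ if its link pattern consists of $a$, $b$ and $c$ nested arches centered on the empty external edges $A$, $B$ and $C$. A *plane partition in an $a\times b\times c$ box* is an array of integers $0\le\pi(p,q)\le b$, for $1\le p\le a$ and $1\le q\le c$, weakly decreasing in $p$ and in $q$.

**Theorem** [5]. *For every position of $A$, $B$, $C$, the FPL of type $(A,B,C)$ are in bijection with the plane partitions in an $a\times b\times c$ box.*

Exchanging the names $A$ and $C$ only transposes the array, so we assume that $A,B,C$ are in counterclockwise order.

## 2. The bijection

The grid has $(n+1)^2$ faces, including the $4n$ *boundary faces* between consecutive external edges. Color them as a checkerboard, so that going counterclockwise each occupied external edge comes just after a black face. The letters $A,B,C$ will also denote the black faces just after the three centers.

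Each vertex touches two white and two black faces. Call it a *crossing* if its two occupied edges lie on different white faces, and a *contact* otherwise. A *diagonal step* goes through a vertex from one of its black faces to the other. It cuts the FPL at a crossing and only touches it at a contact.

The map is built in three steps, which are justified in Section 3.

*Step 1.* *Gyration* exchanges occupied and empty edges on every white face, except those with four crossings. It moves the link pattern counterclockwise by one external edge. Apply it, recoloring each time, until the face $A$ is on the bottom side, $a+c$ steps from the lower left corner face. This is the *standard position*.

*Step 2.* Number the faces by $-c\le x\le a+b$ from left to right and by $-a\le y\le b+c$ from bottom to top. We write them in the coordinates
$$u=\frac{x+y}2,\qquad v=\frac{x-y}2 .$$
The black faces are those with $u,v$ integers. The boundary arcs $CA$ and $AB$ have $2(c+a)$ and $2(a+b)$ steps. Hence $A=(0,a)$, $C=(0,-c)$, and $B$ is the northeast end of the line $v=0$.

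*Step 3.* For $-c\le v\le a$, *ray $v$* starts at the face $(0,v)$ of the segment $CA$ and runs northeast. Set
$$\pi(p,q)=\text{number of crossings after the $j$-th contact of ray } p-q,\qquad j=\min(p,q).$$

```
       |       |       | B
---+   +   +---o   +---o
   |   |   |       |
   +   +   x---+   x---+---
 C |   |       |
---+   x---+   x   +---x
           |   |   |   |
   +---+---o   +---o   +---
   |
---+   +---+---x---+---+
       |               |
   +---+   +---+---+   +---
   |       |     A |
```

**Fig. 1:** An FPL in standard position, with $a=b=c=2$. With `x` for a crossing and `o` for a contact, the rays $-1,0,1$ read `xxo`, `oxxo`, `xox`. Thus $\pi=\begin{pmatrix}2&0\\1&0\end{pmatrix}$.

## 3. Proof of the Theorem

Every edge lies on exactly one white face. Along a white face, the edges change between occupied and empty exactly at the crossings. So an inner white face has $0$, $2$ or $4$ crossings. A white boundary face has at most two vertices between an occupied and an empty external edge, so it has exactly one crossing.

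**Lemma 1** (Wieland [9]). *Gyration is a bijection from the FPL with a given link pattern to those with that pattern moved counterclockwise by one external edge.*

*Proof of lemma 1.* Keep the colors fixed. At a crossing, each white face still supplies one occupied edge. At a contact, the two white faces trade their numbers $2$ and $0$ of occupied edges. The result is an FPL with the same crossings, so the operation is an involution. In an inner white face, the same pairs of crossings are joined as before. In a white boundary face, the crossing is now joined to the other external edge. ∎

From now on we work in standard position. We introduce two functions on the faces.

The *height* $h$ is defined by $h(A)=0$ and the following rule. From a black face to an adjacent white face, $h$ gains $\frac12$ if the step is horizontal across an occupied edge or vertical across an empty one. Otherwise it loses $\frac12$.

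Go around a vertex, starting with a horizontal step from a black face. Each occupied edge then contributes $\frac12$ and each empty edge $-\frac12$. So the rule is consistent exactly when every vertex has two occupied edges. The alternation of the external edges becomes
$$h=u\ \text{ on the left and bottom sides},\qquad h=b-u\ \text{ on the top and right sides}.\tag{3.1}$$
Thus the FPL with our external edges correspond bijectively to the functions that satisfy (3.1) and differ by $\pm\frac12$ on adjacent faces. Going halfway around a vertex shows that a diagonal step changes $h$ by $0$ at a crossing and by $\pm1$ at a contact.

The *depth* $d$ of a face is the number of paths, open or closed, that separate it from $B$, minus $b$. A diagonal step changes $d$ by $\pm1$ at a crossing and by $0$ at a contact. Therefore
$$\text{each diagonal step changes exactly one of $h$ and $d$, by }\pm1.\tag{3.2}$$

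Put $\psi=|v|-|u|$.

**Lemma 2.** *In an FPL of type $(A,B,C)$ we have $h+d=\psi$ on every black face, and $h=0$ on the segment $u=0$.*

*Proof of lemma 2.* On the boundary, $d$ is dictated by the link pattern. It starts from $-b$ at $B$ and rises by $1$ per black face towards $A$ and towards $C$. On the arc $CA$ it falls from $c$ to $0$ and then rises to $a$. This gives
$$\begin{array}{lll}
d=|v|-b,&h=b-u&\text{on the top and right sides, where }u\ge0,\\
d=|v|-2u,&h=u&\text{on the left and bottom sides, for }u\ge0,\\
d=|v|,&h=u&\text{on the left and bottom sides, for }u\le0.
\end{array}\tag{3.3}$$
So $h+d=\psi$ on the black boundary faces.

From any black face, walk diagonally to the boundary in a direction that increases $|v|$. At each step $\psi$ gains $1$, while $h+d$ gains at most $1$ by (3.2). They agree at the end, so $h+d\ge\psi$ at the start. Now walk instead in a direction that increases $|u|$. At each step $\psi$ loses $1$ and $h+d$ loses at most $1$, so $h+d\le\psi$ at the start.

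Finally, the segment $u=0$ has $a+c$ steps and must cut the $a+c$ arches that separate $C$ from $A$. All its vertices are therefore crossings, and $h$ is constant on it. ∎

Call an integer function $h$ on the black faces a *saddle* if

- (i) it satisfies (3.1) and vanishes for $u=0$;
- (ii) it gains $0$ or $1$ along each diagonal step on which $\psi$ increases;
- (iii) its values on the four neighbors of an inner white face differ by at most $1$.

**Lemma 3.** *Restricting the height to the black faces is a bijection from the FPL of type $(A,B,C)$ to the saddles.*

*Proof of lemma 3.* The restriction satisfies (i) and (ii) by Lemma 2 and (3.2). It satisfies (iii) because adjacent heights differ by $\frac12$.

Conversely, take a saddle $h$, define $d=\psi-h$, and extend $h$ to the white faces.

- On a white boundary face, the height is prescribed by (3.1) and differs by $\frac12$ from those of its two boundary neighbors. If there is a third neighbor, these two heights are distinct. The third height is within $1$ of both, so it equals one of them.
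- An inner white face whose neighbors have two different heights must receive their mean.
- An inner white face whose neighbors have equal heights has four crossings. Its two possible heights correspond to its two pairs of opposite edges being occupied. As $\psi$ is affine on the four neighbors, $d$ takes values $t-1,\,t,\,t+1,\,t$ on them in cyclic order. In an FPL of type $(A,B,C)$ these are depths, by Lemma 2, so the occupied edges must be those facing $t-1$ and $t+1$. We make this choice.

We have built an FPL, and it is the only possible preimage of the saddle. It remains to find its link pattern.

By (ii), property (3.2) holds for $h$ and $d=\psi-h$. So $d$ does not change at a contact, while a crossing lies between black faces with values $t$ and $t+1$. Call $t$ the *level* of the crossing. Two crossings joined within a white face have the same level. If the face has two crossings, this is because $d$ returns to its initial value around the face. If it has four, it follows from our choice. Hence the level is constant along each path.

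Each end of an open path leads to the crossing of a white boundary face, so its level can be read from the boundary values of $d$. These are given by (3.3). Thus:

- the $2b$ ends around $B$ have levels $-b,\dots,-1$;
- the $2a$ ends around $A$ have levels $0,\dots,a-1$ and lie in $v>0$;
- the $2c$ ends around $C$ have levels $0,\dots,c-1$ and lie in $v<0$.

In each group, every level occurs twice, symmetrically about the center.

On the line $v=0$ we have $d(0,0)=0$, and by (ii) $d$ cannot increase with $|u|$. All crossings on this line therefore have negative level, so a path of level $\ge0$ stays on one side of it. Each end now has only one possible partner, and the type is $(A,B,C)$. ∎

*Proof of theorem.* By Lemmas 1 and 3, it is enough to show that Step 3 is a bijection from saddles to plane partitions.

Let $S$ be the half-strip $u\ge0$, $-c\le v\le a$ covered by the rays. The rest of the square consists of three corner triangles, on which a saddle is forced:

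- For $u\le0$, we have $h=u$ at both ends of each segment $v=\text{const}$, and $h$ gains at most $1$ per step. So $h=u$.
- For $v\ge a$, we have $h=v-a$ at both ends of each such segment, and $h$ is monotone along it. So $h=v-a$.
- For $v\le-c$, in the same way, $h=-v-c$.

These functions satisfy (i)–(iii) in their triangles. Each instance of (ii) or (iii) lies within $S$ or within one closed triangle. So only the conditions in $S$ remain.

On $S$ put $g=b-u-h$, extended by $0$ beyond the top and right sides. Condition (i) says that on each ray $g$ starts at $b$ and is $0$ at the boundary of the square. Condition (ii) along a ray says that $g$ either drops by $1$ (at a crossing) or stays constant (at a contact). Thus $g$ counts the crossings still ahead.

Let $v,v'$ be adjacent rays with $|v'|=|v|+1$. The rest of (ii) says that $0\le g(u,v)-g(u,v')\le1$. Given (ii), condition (iii) reduces to $h(u,v')\le h(u+1,v)+1$, that is, to $g(u,v')\ge g(u+1,v)$. Since $g$ drops by at most $1$ per step along a ray, these conditions together amount to
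$$g(u,v)\ \ge\ g(u,v')\ \ge\ g(u+1,v).\tag{3.4}$$
We may impose (3.4) for all $u\ge0$. Indeed, each inequality is trivial unless its right member is positive. That face then lies strictly before the top and right sides, so the step or white face that yields the inequality is inside the square.

For $j\ge1$, let $\lambda^v_j$ be the value of $g$ on the $j$-th constant step of ray $v$, counting steps beyond the square. For $0\le t\le b$,
$$\lambda^v_j\le t\iff g(b-t+j-1,\,v)\le t,$$
because both sides say that at least $b-t$ drops precede the $j$-th constant step.

Ray $v$ has $b+m_v$ steps in the square, where $m_v=\min(a-v,\,c+v)$. So giving $g$ on this ray is the same as giving a weakly decreasing sequence $\lambda^v$ of integers in $[0,b]$ with
$$\lambda^v_j=0\quad\text{for }j>m_v.\tag{3.5}$$
Since $g(u,v)\le t$ requires $u\ge b-t$, the equivalence above turns (3.4) into
$$\lambda^v_j\ \ge\ \lambda^{v'}_j\ \ge\ \lambda^v_{j+1}\qquad(j\ge1).\tag{3.6}$$

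Write $\pi(p,q)=\lambda^v_j$ with $v=p-q$ and $j=\min(p,q)$, for all $p,q\ge1$ such that $-c\le p-q\le a$. Then (3.6) says exactly that $\pi$ weakly decreases in $p$ and in $q$. By (3.5) the diagonals $v=a$ and $v=-c$ vanish, so $\pi(p,q)=0$ whenever $p>a$ or $q>c$. Conversely, this vanishing implies (3.5), because $p\le a$ and $q\le c$ give $j\le q\le a-v$ and $j\le p\le c+v$.

The arrays obtained are therefore exactly the plane partitions in the $a\times b\times c$ box, padded with zeros. Each is obtained once, and its entries are those of Step 3. ∎

The same argument recovers a further result of [5].

**Corollary.** *An FPL of type $(A,B,C)$ in standard position has no closed loop.*

*Proof.* Leaving a closed loop lowers the depth. By (ii), $d=\psi-h$ never decreases along a diagonal walk that increases $|v|$. So a closed loop contains no black face, and it must surround a single white face. That face has no crossing, so $d$ is constant on its neighbors. Then $h=\psi-d$ takes three values on them, contrary to (iii). ∎

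## 4. Concluding comments

The authors of [5] asked how the number of cubes of the plane partition can be seen on the FPL. For the bijection given here, Step 3 provides an answer in standard position: it is the number of pairs formed by a contact and a later crossing on the same ray. We have not checked that our map coincides with theirs, and the theorem does not require it.

The closest earlier argument is that of Di Francesco and Zuber [8] for four sets of arches. Our standard position is the analogue of theirs. They also distinguish paths that cross a diagonal from paths that touch it, in order to locate the ends of lattice paths in a tiling. Here the same distinction, made on all the rays, gives the plane partition itself.

Lemma 2 has a dimer interpretation, which the proof does not use. Orienting the paths of an FPL splits it into two perfect matchings, a decomposition exploited by Fischer and Nadeau [12] for FPL in a triangle. For the orientation given by the depth, $h+d$ is the height function of one of these matchings. Lemma 2 is then an instance of a principle familiar from Thurston's work [13]: extremal boundary slopes freeze a height function.
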